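# The Barratt-Eccles action on cochains by iterated cones

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that the normalized cochain complex of a simplicial set is naturally an algebra over the Barratt-Eccles operad, with explicit operations which extend the cup-product. Each operation is dual to the shuffle map followed by a composite of cone operators. The operad relations follow from one commutation rule for these operators. The proof uses neither the surjection operad nor a uniqueness theorem. The action obtained is that of Berger and Fresse.

## Introduction

The purpose of this note is to simplify the proof of the main theorem of C. Berger and B. Fresse (*cf.* [2], first theorem of the introduction and Theorem 2.1.1). The theorem concerns the operad $\mathcal E(r)=N_*(\mathcal W(r))$, where $\mathcal W(r)$ is the simplicial set of sequences of permutations of $r$ letters introduced by M. Barratt and P. Eccles (*cf.* [1]).

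A vertex $j$ of the simplex $\Delta^n$ determines a contraction $h^j$ of $N_*(\Delta^n)$, the cone with apex $j$. A permutation $w\in\Sigma_r$ then determines a contraction $H^j_w$ of $N_*(\Delta^n)^{\otimes r}$, which contracts the factors one after another in the order $w(1),\dots,w(r)$. We prove the following statement, over any commutative ring.

**Theorem.** *The normalized chain complex $N_*(X)$ of a simplicial set is a coalgebra over $\mathcal E$, functorially in $X$. Hence the cochain complex $N^*(X)$ is functorially an $\mathcal E$-algebra. The cooperation attached to $w=(w_0,\dots,w_d)\in\mathcal E(r)_d$ is given on the standard simplex by*

$$\theta_w[0,\dots,n]=\sum\pm\,H^{q_0}_{w_{p_0}}H^{q_1}_{w_{p_1}}\cdots H^{q_{m-1}}_{w_{p_{m-1}}}\bigl([n]^{\otimes r}\bigr),\qquad m=d+n.$$

*The sum runs over the lattice paths $(p_i,q_i)_{0\le i\le m}$ from $(0,0)$ to $(d,n)$, and the sign is the shuffle sign. The element $\mu_0=(\mathrm{id})\in\mathcal E(2)_0$ acts on cochains as the cup-product, and $\mu_d=(\mathrm{id},\tau,\mathrm{id},\dots)\in\mathcal E(2)_d$ acts as a cup-$d$-product.*

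Two lines of proof are known. Berger and Fresse pass through the surjection operad, which J. McClure and J. H. Smith also introduced (*cf.* [6]). They construct a table reduction morphism onto this operad and show by a combinatorial analysis that it preserves composites. They then let surjections act by signed interval cuts, and refer to [6] for the proof that this is an operad action. A. Medina-Mardones has expressed the interval cuts by means of the diagonal, the counit and the join (*cf.* [7]).

The other line is due to J. R. Smith (*cf.* [8]). He builds the operations by induction on the degree, using Cartan's theory of constructions, which characterizes them uniquely. G. Brumfiel and J. Morgan develop this method in full detail (*cf.* [3]). They obtain operad morphisms from uniqueness theorems for contractions, again through the surjection operad, and they obtain closed formulas by a further inductive comparison with those of [2].

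The contractions $H^j_w$ are classical, and we take from [8] and [3] the idea of applying them to this problem. What we add is a change of source, from $\mathcal E(r)\otimes N_*(\Delta^n)$ to $N_*(\mathcal W(r)\times\Delta^n)$. A vertex $(w,j)$ of this product specifies exactly one operator $H^j_w$, and we send a simplex to the composite of the operators specified by its vertices. The closed formula is thus the definition, and the compatibility with composites becomes a short calculation (lemma 1.3.1). No auxiliary operad or uniqueness theorem is needed, and the only signs are those of the Koszul rule and of shuffles. To our knowledge, this formula and this calculation are new.

Section 0 fixes the notation. The action is constructed in section 1, and the cup-products are identified in section 2.1. This proves the theorem, using nothing beyond the standard properties of the shuffle map. Section 2.2, on which the proof does not depend, shows that the action coincides with that of [2]. The results of [2] on the surjection operad itself, on Hochschild cochains and on model structures are not reproved here.

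### Contents

0. Conventions
1. The cone operations on chains
   - 1.1. The cone operators
   - 1.2. The construction of the operations
   - 1.3. On partial composites
2. On classical formulas
   - 2.1. The cup-products
   - 2.2. The comparison with interval cuts

## §0. Conventions

**0.1. *On signs.*** We work with dg-modules over a commutative ring $\mathbb F$. Differentials are written $\delta$. Tensor products of maps and permutations of factors obey the Koszul rule. A permutation $\sigma\in\Sigma_r$ acts on $C^{\otimes r}$ by moving the factor in place $a$ to place $\sigma(a)$.

We write $f_{(k)}=1\otimes\cdots\otimes f\otimes\cdots\otimes1$ for the map which applies $f$ to the factor in place $k$, or to a block of factors starting at that place. Maps applied to disjoint factors commute up to the Koszul sign.

**0.2. *On simplices.*** A simplex of $\Delta^n$ is a non-decreasing sequence in $\{0,\dots,n\}$. A simplex of $\mathcal W(r)$ is an arbitrary sequence in $\Sigma_r$. In these simplicial sets and in their products, a simplex $a=(a_0,\dots,a_d)$ is therefore a sequence of vertices. Faces omit a vertex, and $a$ is degenerate when two consecutive vertices are equal.

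We put $a_{\ge p}=(a_p,\dots,a_d)$. The notation $(c_0,\dots,c_p,a)$ means that vertices are placed in front of $a$, and we extend it linearly in $a$.

**0.3. *On the shuffle product.*** For simplices $a=(a_0,\dots,a_d)$ and $b=(b_0,\dots,b_e)$, set

$$a\times b=\sum\pm\bigl((a_{p_0},b_{q_0}),\dots,(a_{p_{d+e}},b_{q_{d+e}})\bigr).$$

The sum runs over the paths $(p_i,q_i)$ from $(0,0)$ to $(d,e)$ with horizontal steps $(1,0)$ and vertical steps $(0,1)$. The sign-exponent is the number of pairs formed by a vertical step and a later horizontal step. This defines a natural chain map $N_*(Y)\otimes N_*(Z)\to N_*(Y\times Z)$, which is associative and graded commutative (*cf.* [4, Section 5], [5, Section VIII.8]).

Suppose $e\ge1$. If the first vertical step of a path starts at $(p,0)$, then $d-p$ horizontal steps follow it. Sorting the paths by $p$ gives

$$a\times b=\sum_{p=0}^d(-1)^{d-p}\bigl((a_0,b_0),\dots,(a_p,b_0),\ a_{\ge p}\times b_{\ge1}\bigr).\tag{1}$$

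**0.4. *The Barratt-Eccles operad.*** We view $u\in\Sigma_r$ as the list $(u(1),\dots,u(r))$. For $v\in\Sigma_s$, the list $u\circ_kv\in\Sigma_{r+s-1}$ is obtained by substituting the list $v$ for the entry $k$ of $u$. In this substitution the entries of $v$ are raised by $k-1$, and the entries of $u$ greater than $k$ are raised by $s-1$.

These composites and the left translations are applied vertex by vertex to the simplicial sets $\mathcal W(r)$, $r\ge0$. In $\mathcal E(r)=N_*(\mathcal W(r))$, the composite $u\circ_kv$ is the image of $u\times v$ under $\circ_k:\mathcal W(r)\times\mathcal W(s)\to\mathcal W(r+s-1)$.

**0.5. *On coalgebras.*** An $\mathcal E$-coalgebra is a dg-module $C$ with chain maps $\mathcal E(r)\otimes C\to C^{\otimes r}$, written $w\otimes x\mapsto\theta_w(x)$, such that

$$\theta_1=1,\qquad\theta_{\sigma w}=\sigma\theta_w,\tag{2}$$

$$\theta_{u\circ_kv}=(-1)^{de}(\theta_v)_{(k)}\,\theta_u\qquad\text{for }u\in\mathcal E(r)_d,\ v\in\mathcal E(s)_e.\tag{3}$$

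The dual of $C$ is then an $\mathcal E$-algebra, with

$$w(f_1,\dots,f_r)=(-1)^{|w|(|f_1|+\cdots+|f_r|)}(f_1\otimes\cdots\otimes f_r)\,\theta_w.$$

So it is enough to work with chains.

## §1. The cone operations on chains

### 1.1. The cone operators

**1.1.1. *The cone on a vertex.*** Let $C=N_*(\Delta^n)$, with basis $[j_0,\dots,j_m]$, $j_0<\dots<j_m$. As usual for oriented chains, we extend this symbol to all sequences of vertices by making it alternating, and zero when a vertex is repeated. The usual formulas for the boundary and for the maps induced by simplicial maps $\Delta^n\to\Delta^{n'}$ hold for the extended symbol.

For a vertex $j$, put

$$h^j[j_0,\dots,j_m]=[j,j_0,\dots,j_m].$$

Let $\pi^j:C\to C$ be the chain map induced by the constant map with value $j$. It sends each vertex to $[j]$ and vanishes in positive degrees. Dropping the superscript, we have

$$\delta h+h\delta=1-\pi,\qquad hh=h\pi=\pi h=0,\qquad\pi\pi=\pi.\tag{4}$$

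**1.1.2. *The cone on a tensor power.*** For $w\in\Sigma_r$, define an operator of degree $1$ on $C^{\otimes r}$ by

$$H^j_w=\sum_{i=1}^r\pi^j_{(w(1))}\cdots\pi^j_{(w(i-1))}\,h^j_{(w(i))}.$$

Thus $H^j_w$ has one summand for each place. This summand applies $h^j$ in that place, and $\pi^j$ in the places listed before it in $w$. For $r=0$ we have $C^{\otimes0}=\mathbb F$ and $H^j_w=0$.

**1.1.3. Lemma.** *Fix $j$ and $w$, and write $H=H^j_w$.*

*a) We have $\delta H+H\delta=1-\pi^{\otimes r}$.*

*b) The product of any two summands of $H$, equal or not and in either order, is zero. In particular $HH=0$. Moreover $H([j]^{\otimes r})=0$.*

*c) We have $\sigma H^j_w=H^j_{\sigma w}\,\sigma$ for $\sigma\in\Sigma_r$, and $f_*^{\otimes r}H^j_w=H^{f(j)}_wf_*^{\otimes r}$ for $f:\Delta^n\to\Delta^{n'}$.*

*Proof:* a) By (4), the $i$th summand contributes $\pi_{(w(1))}\cdots\pi_{(w(i-1))}(1-\pi_{(w(i))})$, and these terms telescope.

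b) Let $i\le i'$. In place $w(i)$, the $i$th summand applies $h$, and the $i'$th summand applies $h$ or $\pi$. Their products vanish by (4). The last assertion holds because $h^j[j]=0$.

c) This follows from $\sigma g_{(a)}=g_{(\sigma(a))}\sigma$ for $g=h,\pi$, and from $f_*h^j=h^{f(j)}f_*$ and $f_*\pi^j=\pi^{f(j)}f_*$. ∎

### 1.2. The construction of the operations

**1.2.1. *The iterated cone.*** For a simplex of $\mathcal W(r)\times\Delta^n$, put

$$\Phi\bigl((w_0,j_0),\dots,(w_m,j_m)\bigr)=H^{j_0}_{w_0}\cdots H^{j_{m-1}}_{w_{m-1}}\bigl([j_m]^{\otimes r}\bigr).$$

Equivalently, $\Phi$ sends a vertex $(w,j)$ to $[j]^{\otimes r}$, and

$$\Phi\bigl((w,j),z\bigr)=H^j_w\,\Phi(z).\tag{5}$$

**1.2.2. Lemma.** *This defines a chain map $\Phi:N_*(\mathcal W(r)\times\Delta^n)\to N_*(\Delta^n)^{\otimes r}$, which is $\Sigma_r$-equivariant and natural in $\Delta^n$. For $r=1$, it is the identity of $N_*(\Delta^n)$.*

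*Proof:* Degenerate simplices are sent to zero by lemma 1.1.3 b). Equivariance and naturality follow from lemma 1.1.3 c). For $r=1$, the formula reads $h^{j_0}\cdots h^{j_{m-1}}[j_m]=[j_0,\dots,j_m]$.

We check that $\delta\Phi=\Phi\delta$ on a simplex $(z_0,z)$, by induction on the dimension of $z$. Let $z_0=(w,j)$ and $H=H^j_w$. Equation (5) and lemma 1.1.3 a) give

$$\delta\Phi(z_0,z)=\Phi(z)-(\pi^j)^{\otimes r}\Phi(z)-H\delta\Phi(z).$$

If $z$ is a vertex, the right-hand side is $\Phi(z)-\Phi(z_0)$, as required. Otherwise the middle term vanishes for degree reasons, and by induction the right-hand side is $\Phi(z)-\Phi(z_0,\delta z)$. This is $\Phi\delta(z_0,z)$. ∎

**1.2.3. *The evaluation coproducts.*** For $w\in\mathcal E(r)$ and $x\in N_*(\Delta^n)$, set

$$\theta_w(x)=\Phi(w\times x).$$

This is the formula of the introduction. By lemma 1.2.2, we obtain chain maps which are natural in $\Delta^n$ and satisfy (2).

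Let $x$ be an $n$-simplex of an arbitrary simplicial set $X$, represented by $\tilde x:\Delta^n\to X$. We set

$$\theta_w(x)=\tilde x_*^{\otimes r}\,\theta_w[0,\dots,n].$$

If $x=f^*y$, naturality on standard simplices gives $\theta_w(x)=\tilde y_*^{\otimes r}\theta_w(f_*[0,\dots,n])$. This has two consequences. First, $\theta_w$ vanishes on degenerate simplices, so it is a well-defined natural map on $N_*(X)$ which extends the previous definition. Second, $\theta_w\tilde y_*=\tilde y_*^{\otimes r}\theta_w$ for every simplex $y$. So the chain map property and the identities (2) and (3) hold on $N_*(X)$ as soon as they hold on standard simplices.

**1.2.4. Theorem.** *The maps $\theta_w$ make $N_*(X)$ into an $\mathcal E$-coalgebra, functorially in $X$.*

Only (3) remains to be proved, and we do this in section 1.3. From now on, $h$, $\pi$ and $H_w$ without a superscript refer to the vertex $0$. We first record how the operations behave on vertices and on cones.

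**1.2.5. Observation.** *Let $w=(w_0,\dots,w_d)$ be a simplex of $\mathcal W(r)$. Then $\theta_w[j]$ equals $[j]^{\otimes r}$ if $d=0$, and vanishes if $d>0$. Moreover, on $N_*(\Delta^n)$,*

$$\theta_w\,\pi=\pi^{\otimes r}\,\theta_w,\tag{6}$$

$$\theta_w\,h=\sum_{p=0}^d(-1)^{d-p}H_{w_0}\cdots H_{w_p}\,\theta_{w_{\ge p}}.\tag{7}$$

*Proof:* The first assertion follows from the definition and from $H^j_{w_i}([j]^{\otimes r})=0$. Equation (6) is naturality for a constant map. For a simplex $y$ of $\Delta^n$, the chain $hy$ is the class of the simplex $(0,y)$, which may be degenerate. Expanding $w\times(0,y)$ by (1) and applying (5) gives (7). ∎

### 1.3. On partial composites

Fix $1\le k\le r$ and $s\ge0$. The key point is that equation (7) keeps its form when the operation is applied to one factor of a tensor power.

**1.3.1. Lemma.** *Let $u\in\Sigma_r$, and let $v=(v_0,\dots,v_e)$ be a simplex of $\mathcal W(s)$. On $N_*(\Delta^n)^{\otimes r}$ we have*

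$$(\theta_v)_{(k)}\,H_u=\sum_{p=0}^e(-1)^{e-p}H_{u\circ_kv_0}\cdots H_{u\circ_kv_p}\,(\theta_{v_{\ge p}})_{(k)}.\tag{8}$$

*Proof:* Single out the summand of $H_u$ which has $h$ in place $k$:

$$H_u=A+P\,h_{(k)}.$$

Here $P$ applies $\pi$ in the places listed before $k$ in $u$. Each summand of $A$ has $1$ or $\pi$ in place $k$. Let $A'$ and $P'$ be the operators on $N_*(\Delta^n)^{\otimes r+s-1}$ obtained from $A$ and $P$ by repeating the entry in place $k$ a total of $s$ times. By (6) and the Koszul rule,

$$(\theta_v)_{(k)}A=(-1)^eA'(\theta_v)_{(k)},\qquad(\theta_v)_{(k)}P=P'(\theta_v)_{(k)}.$$

Since $u\circ_kv_p$ is obtained by substituting the list $v_p$ for $k$, we also have

$$H_{u\circ_kv_p}=A'+P'(H_{v_p})_{(k)}.$$

By lemma 1.1.3 b), the operator $A'$ has zero product, on both sides, with itself and with every $P'(H_{v_p})_{(k)}$. The operator $P'$ is an idempotent of degree $0$ which acts outside the block. Hence

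$$H_{u\circ_kv_0}\cdots H_{u\circ_kv_p}=P'(H_{v_0}\cdots H_{v_p})_{(k)}\qquad\text{for }p\ge1,$$

while for $p=0$ there is the additional term $A'$. By (7), the right-hand side of (8) is therefore

$$(-1)^eA'(\theta_v)_{(k)}+P'(\theta_vh)_{(k)}=(\theta_v)_{(k)}\bigl(A+P\,h_{(k)}\bigr).\qquad∎$$

Consider now the simplicial map

$$\kappa:\mathcal W(s)\times\mathcal W(r)\times\Delta^n\to\mathcal W(r+s-1)\times\Delta^n,\qquad\kappa(v,u,j)=(u\circ_kv,\,j).$$

**1.3.2. Lemma.** *For all simplices $v$ of $\mathcal W(s)$ and $z$ of $\mathcal W(r)\times\Delta^n$, we have*

$$\Phi\kappa_*(v\times z)=(\theta_v)_{(k)}\,\Phi(z).$$

*Proof:* We argue by induction on the dimension of $z$, for all $n$ and all $v=(v_0,\dots,v_e)$. If $z$ is a vertex $(u,j)$, then both sides equal $[j]^{\otimes r+s-1}$ when $e=0$ and vanish when $e>0$, by observation 1.2.5.

Otherwise write $z=((u,j),z')$. The simplex $z$ lies over the face of $\Delta^n$ spanned by $j,\dots,n$, so by naturality we may assume $j=0$. We use in turn (1) with (5), the induction hypothesis, and (8):

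$$\begin{aligned}
\Phi\kappa_*(v\times z)&=\sum_{p=0}^e(-1)^{e-p}H_{u\circ_kv_0}\cdots H_{u\circ_kv_p}\,\Phi\kappa_*(v_{\ge p}\times z')\\
&=\sum_{p=0}^e(-1)^{e-p}H_{u\circ_kv_0}\cdots H_{u\circ_kv_p}\,(\theta_{v_{\ge p}})_{(k)}\Phi(z')\\
&=(\theta_v)_{(k)}H_u\,\Phi(z').
\end{aligned}$$

By (5), the last expression is $(\theta_v)_{(k)}\Phi(z)$. ∎

**1.3.3. *Proof of theorem 1.2.4.*** Let $u\in\mathcal E(r)_d$, $v\in\mathcal E(s)_e$ and $x\in N_*(\Delta^n)$. Since the shuffle product is natural, associative and graded commutative, we have

$$(u\circ_kv)\times x=(-1)^{de}\kappa_*\bigl(v\times(u\times x)\bigr).$$

Applying $\Phi$ and lemma 1.3.2 gives $\theta_{u\circ_kv}(x)=(-1)^{de}(\theta_v)_{(k)}\theta_u(x)$, which is (3). ∎

## §2. On classical formulas

### 2.1. The cup-products

Write $\Sigma_2=\{\mathrm{id},\tau\}$. Let $D_d=\theta_{\mu_d}$, where $\mu_d=(\mathrm{id},\tau,\mathrm{id},\dots)\in\mathcal E(2)_d$. The next statement completes the proof of the theorem of the introduction.

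**2.1.1. Proposition.** *The map $D_0$ is the Alexander-Whitney diagonal. For $d\ge1$ we have*

$$\delta D_d-(-1)^dD_d\delta=\bigl(\tau+(-1)^d\bigr)D_{d-1}.$$

*Thus the dual of $D_0$ is the cup-product, and the dual of $D_d$ is a cup-$d$-product. More precisely, $D_d$ has the form given by N. Steenrod (cf. [9]):*

$$D_d[0,\dots,n]=\sum_{0\le i_0<\dots<i_d\le n}\pm\,[0\cdots i_0,\ i_1\cdots i_2,\ \dots]\otimes[i_0\cdots i_1,\ i_2\cdots i_3,\ \dots],$$

*where the last interval is $i_d\cdots n$.*

*Proof:* The inner faces of $\mu_d$ are degenerate, so $\delta\mu_d=\tau\mu_{d-1}+(-1)^d\mu_{d-1}$. This gives the boundary relation.

We have $H_{\mathrm{id}}=h\otimes1+\pi\otimes h$ and $H_\tau=1\otimes h+h\otimes\pi$. For $d=0$, equation (7) reads $D_0h=(h\otimes1+\pi\otimes h)D_0$. Since $[0,\dots,n]=h[1,\dots,n]$, induction on $n$ gives

$$D_0[0,\dots,n]=\sum_{i=0}^n[0,\dots,i]\otimes[i,\dots,n].$$

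Let $d\ge1$. The generator $*$ of $\mathcal E(0)$ acts as the augmentation $\epsilon$, and $\mu_d\circ_1*$ lies in $\mathcal E(1)_d=0$. So $(\epsilon\otimes1)D_d=0$, and hence $(\pi\otimes h)D_d=0$. Moreover $H_{\mathrm{id}}H_\tau=h\otimes h$ and $H_{\mathrm{id}}H_\tau H_{\mathrm{id}}=0$. Equation (7) thus reduces to

$$D_d\,h=(-1)^d\bigl((h\otimes1)D_d-(h\otimes h)\,\tau D_{d-1}\bigr).$$

We evaluate this on $[1,\dots,n]$ and argue by induction on $n$, starting from $D_d[0]=0$. The first term yields the summands of Steenrod's formula with $i_0>0$, and the second yields those with $i_0=0$. ∎

### 2.2. The comparison with interval cuts

**2.2.1. *The operations of Berger and Fresse.*** Let $\theta'_w=AW(TR(w))$ denote the cooperations defined in [2, 1.3.1 and 2.2.6]. They form natural chain maps $\mathcal E(r)\otimes N_*(X)\to N_*(X)^{\otimes r}$ (*cf.* [2, 1.3.5 and 2.2.7]). Besides this fact, we need only two features of their definition.

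First, $TR(w_0,\dots,w_d)$ is a sum of sequences $u=(u(1),\dots,u(r+d))$, each of which begins with $w_0(1),\dots,w_0(t)$ for some $t\ge1$. If $d>0$, the value $w_0(t)$ occurs again later in $u$. If $d=0$, the only sequence is $u=w_0$, and $t=r$.

Second, $AW(u)[0,\dots,n]$ is a signed sum of tensors indexed by the cuts $0=n_0\le\dots\le n_{r+d}=n$. The factor in place $a$ is the concatenation of the intervals $n_{i-1}\cdots n_i$ with $u(i)=a$. The sign is $+$ when $d=n=0$.

The uniqueness argument which ends the next proof is the one used in [8] and [3].

**2.2.2. Proposition.** *We have $\theta'_w=\theta_w$ for all $w\in\mathcal E(r)$, $r\ge1$.*

*Proof:* We first show that $H_{w_0}$ annihilates both $\theta_w[0,\dots,n]$ and $\theta'_w[0,\dots,n]$. For $\theta$, this follows from lemma 1.1.3 b), because every simplex of $w\times[0,\dots,n]$ begins with the vertex $(w_0,0)$.

Consider a non-zero tensor which occurs in the expansion of $\theta'_w[0,\dots,n]$. If it is $[0]^{\otimes r}$, then $H_{w_0}$ annihilates it. Otherwise, let $i$ be least such that the factor in place $w_0(i)$ differs from $[0]$. We have $i\le t$, since for $d>0$ the factor in place $w_0(t)$ is made of at least two intervals. Consequently $n_{i-1}=0$. So the factor in place $w_0(i)$ starts with the vertex $0$ and has positive dimension, and both $h$ and $\pi$ annihilate it. The factors in places $w_0(1),\dots,w_0(i-1)$ are annihilated by $h$. Hence every summand of $H_{w_0}$ vanishes on this tensor.

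We now argue by induction on $d+n$, the case $d=n=0$ being clear. The difference $c=\theta'_w[0,\dots,n]-\theta_w[0,\dots,n]$ has positive degree. It is a cycle, by naturality and the induction hypothesis. Lemma 1.1.3 a) gives $c=\delta H_{w_0}c+H_{w_0}\delta c=0$. ∎

**2.2.3. *Example: the pointed interval.*** Equation (7) gives $\theta_w[0,1]=H_{w_0}\cdots H_{w_d}([1]^{\otimes r})$. In the reduced chains of $\Delta^1$, based at $0$, the operator $\pi$ is zero. There we obtain

$$\theta_w[0,1]=h_{(w_0(1))}\cdots h_{(w_d(1))}\bigl([1]^{\otimes r}\bigr).$$

The component of this chain along $[0,1]^{\otimes d+1}\otimes[1]^{\otimes r-d-1}$ is the signature of $(w_0(1),\dots,w_d(1))$ if this sequence is a permutation of $(1,\dots,d+1)$, and is zero otherwise. This is the chain form of the formulas of [2, Theorem 3.2.4] for the interval and the circle.
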